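\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\divi}{div}

\title{A short proof of embedded desingularization\\ of toric varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Blanco and Encinas.
A toric subvariety \(X\) of a regular toric variety can be made regular and
transversal to the boundary by combinatorial blow-ups which avoid the points
where this already holds.

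The points of \(X\) where transversality fails are exactly the indeterminacy
points on \(X\) of \(\operatorname{codim}X\) fixed Laurent monomials. These
are removed by blow-ups in codimension two, and termination rests on one
inequality. The ground field is arbitrary, and a variant of the construction
involves no choices.
\end{abstract}

\section*{Introduction}

A toric subvariety \(X\) of a regular toric variety \(W\) is the closure of a
subtorus; it need not be normal. Its ideal in an affine chart may require many
binomials, and these change under blow-up. The subtorus itself is always given
by \(r=\operatorname{codim}X\) equations \(f_1=\cdots=f_r=1\), where the
\(f_j\) are Laurent monomials, and no blow-up in the boundary \(E\) of \(W\)
affects these equations. General background may be found in \cite{Fulton}.

The purpose of this paper is to prove the embedded desingularization theorem
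of Blanco and Encinas \cite[Theorem 6.4]{BE} using only these \(r\) functions.
The theorem provides a sequence of combinatorial blow-ups which (1) is an
isomorphism over the locus where \(X\) is regular and has normal crossings
with \(E\), and (2) makes the strict transform of \(X\) regular, with normal
crossings with the new boundary.

Gonz\'alez P\'erez and Teissier \cite{GT} obtain an embedded resolution by one
toric morphism. By work of De Concini and Procesi \cite{DP}, such a morphism
is dominated by a sequence of blow-ups of orbit closures of codimension two.

Bierstone and Milman \cite{BM} give an algorithm based on standard bases and
the Hilbert--Samuel function. Their centers also satisfy normal flatness,
which is not part of the theorem considered here and which we do not claim.

The proof in \cite{BE}, over a perfect field, constructs in each chart a
smallest transversal toric variety containing \(X\). Inside it, Blanco's
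resolution of binomial ideals \cite{Blanco} is applied, with hypersurfaces of
maximal contact and induction on the dimension.

The shortest earlier proof of (2) that we know, and the work closest to ours,
is due to De Concini and Gaiffi \cite[Theorems 3.1 and 4.1]{DG}, over
\(\mathbb{C}\); see also Kresch and Tschinkel \cite[Lemma 2.1]{KT}. The plan of
treating one character at a time by blow-ups in codimension two comes from
\cite{DP,DG}, and Goward \cite{Goward} treats monomial ideals in a similar
way. In \cite{DG}, regularity is deduced from a convexity condition on cones,
through a lemma producing a nonnegative integral basis for each cone and a
Jacobian computation. Termination is proved by a case analysis on a
lexicographic triple. Property (1) is not part of those theorems, and the
construction depends on choices.
\medskip

We simplify both halves of that argument. First, \(X\) is transversal to \(E\)
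at a point \emph{if and only if} the rational maps
\(f_j:W\dashrightarrow\mathbb{P}^1\) are defined there. One fixed basis
\(f_1,\ldots,f_r\) serves for all points of all the blow-ups, so the convexity
condition, the adapted bases and the Jacobian are not needed. One direction of
the equivalence gives (2) and the other gives (1). Second, we always blow up
the intersection of a zero and a pole of \(f_j\) whose orders differ the most,
and then termination is one inequality. This difference of orders is not a new
quantity: it appears in Zeillinger's solution of Hironaka's polyhedra game
\cite{Zeillinger}, and the same center is used, chart by chart, by Gaube and
Schober \cite{GS}. None of the results just quoted is used in our proofs.

Section~\ref{SecTrans} contains the criterion of transversality and
Section~\ref{SecSep} the inequality. The theorem is deduced in
Section~\ref{SecDesing}. Blanco and Encinas also stress that their algorithm
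is independent of choices, and we recover this feature at the end of that
section.

\section*{Notation and first definitions}

Let \(k\) be any field and let \(W\) be a regular toric variety of dimension
\(n\) over \(k\), given by a finite fan. We write \(T\) for its torus, \(M\)
for the lattice of characters of \(T\), and \(E=W\setminus T\). Characters are
regarded as rational functions on \(W\). From toric geometry we need only the
usual description of charts and blow-ups \cite{Fulton}, which is the same over
every field.

\begin{note}\label{Charts}
The variety \(W\) is covered by finitely many charts
\[
  W_\sigma=\Spec k[x_1,\ldots,x_s,y_1^{\pm1},\ldots,y_{n-s}^{\pm1}],
\]
one for each cone \(\sigma\), where the \(x_i\) and \(y_j\) together form a
basis of \(M\). The components of \(E\) meeting \(W_\sigma\) are given there
by \(x_i=0\), \(1\le i\le s\). Each point \(\xi\in W\) lies in a chart in
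which all the \(x_i\) vanish at \(\xi\). We call it the \emph{chart at}
\(\xi\).
\end{note}

\begin{note}\label{Blowups}
A \emph{combinatorial center} is a nonempty intersection of \(c\ge2\)
components of \(E\). It is a regular orbit closure of codimension \(c\).
Blowing up such a center, or a disjoint union of them, gives a regular toric
variety \(W'\) with the same torus. Its boundary \(E'\) consists of the strict
transform of \(E\) and the exceptional divisor, and we write
\((W,E)\leftarrow(W',E')\).

The blow-up of \(x_1=\cdots=x_c=0\) is covered by \(c\) charts. In the
\(i\)-th one, \(x_l\) is replaced by \(x_l/x_i\) for \(l\le c\), \(l\ne i\),
and the strict transform of \(\{x_i=0\}\) does not meet this chart. Thus the
strict transforms of the \(c\) components have no common point.
\end{note}

\begin{defn}\label{DefEmb}
A \emph{toric embedding} \(X\subset W\) is the closure, with its reduced
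structure, of a subtorus \(S\subset T\). We set
\(L=\{f\in M\mid f|_S=1\}\) and fix a basis \(f_1,\ldots,f_r\) of \(L\).
\end{defn}

This is the notion defined chart by chart in \cite{BE}, with \(S=X\cap T\) the
torus of \(X\). The group \(M/L\) is the character lattice of \(S\), hence
free, and \(S\) is defined in \(T\) by \(f_1=\cdots=f_r=1\). A combinatorial
blow-up is an isomorphism over \(T\). So the strict transform of \(X\) is the
toric embedding with the same \(S\) and the same \(f_1,\ldots,f_r\).

\begin{defn}\label{DefReg}
We denote by \(\Reg_E(X)\) the set of points \(\xi\in X\) at which \(X\) is
regular and has normal crossings with \(E\). This means that \(\OO_{W,\xi}\)
has a regular system of parameters such that \(X\) is defined by some of its
members, and each component of \(E\) through \(\xi\) by one of them.
\end{defn}

Since \(X\) is irreducible and not contained in \(E\), a parameter defining a
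component of \(E\) is never among those defining \(X\). So the condition is
the same as \emph{transversality} to \(E\) in the sense of
\cite[Definition 3.4]{BE}, and we use that word for it.

\section{Transversality and indeterminacy.}\label{SecTrans}

This section describes \(\Reg_E(X)\) in terms of \(f_1,\ldots,f_r\). The
result is a pointwise counterpart of \cite[Theorem 3.7]{BE}, and the
coordinates at the end of its proof are those used in \cite{DG,KT}.

\begin{defn}
A character \(f\) is \emph{determinate} at \(\xi\in W\) if \(f\) or \(1/f\)
belongs to \(\OO_{W,\xi}\).
\end{defn}

\begin{rem}\label{RemDet}
Write \(f=x^ay^b\) in the chart at \(\xi\). Then \(f\) is a unit at \(\xi\)
exactly when \(a=0\). It is indeterminate at \(\xi\) exactly when \(a\) has
entries of both signs, that is, when \(\xi\) lies on both a positive and a
negative component of \(\divi(f)\). By definition, a character determinate at
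\(\xi\) is determinate at every point over \(\xi\) in any blow-up.
\end{rem}

\begin{prop}\label{Criterion}
For a point \(\xi\in X\) the following are equivalent:
\begin{enumerate}
  \item[(a)] \(\xi\in\Reg_E(X)\).
  \item[(b)] \(f_1,\ldots,f_r\) are units at \(\xi\).
  \item[(c)] \(f_1,\ldots,f_r\) are determinate at \(\xi\).
\end{enumerate}
\end{prop}

\begin{proof}
We work in the chart at \(\xi\).

(a)\(\Rightarrow\)(b). The restrictions of \(x_1,\ldots,x_s\) to \(X\) are
part of a regular system of parameters of \(\OO_{X,\xi}\), so they are
pairwise non-associate primes of this ring. The \(y\)'s restrict to units.
Since \(f_j=x^ay^b\) restricts to \(1\) in the function field of \(X\), we get
\(a=0\).

(b)\(\Leftrightarrow\)(c). Units are determinate. Conversely, suppose that
\(h\in\{f_j,1/f_j\}\) is regular at \(\xi\). It equals \(1\) on \(S\), which
is dense in \(X\). Hence \(h(\xi)=1\) and \(f_j\) is a unit at \(\xi\).

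(b)\(\Rightarrow\)(a). By (b), \(L\) lies in the lattice \(M_0\) generated by
the \(y\)'s. The group \(M_0/L\subset M/L\) is free, so \(f_1,\ldots,f_r\)
extend to a basis of \(M_0\), and we may take \(y_j=f_j\) for \(j\le r\). The
closure of \(S\) in the chart then has ideal \((y_1-1,\ldots,y_r-1)\). The
\(r+s\) functions \(y_1-1,\ldots,y_r-1,x_1,\ldots,x_s\) vanish at \(\xi\) and
define a regular subscheme of codimension \(r+s\), namely a torus. So they are
part of a regular system of parameters of \(\OO_{W,\xi}\).
\end{proof}

\section{Separating zeros from poles.}\label{SecSep}

Here we make the positive and negative parts of a divisor supported on \(E\)
disjoint. The variety \(X\) plays no role.

\begin{defn}
A \emph{list} on \(W\) is a sequence \(F_1,\ldots,F_m\) in which each \(F_i\)
is a union, possibly empty, of pairwise disjoint components of \(E\), and no
component occurs twice.

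Let \(D=\sum a_iF_i\) with \(a_i\in\mathbb{Z}\). A pair \((i,j)\) is
\emph{bad} if \(a_i>0>a_j\) and \(F_i\cap F_j\neq\emptyset\). Its \emph{gap}
is the positive integer \(a_i-a_j\).
\end{defn}

For Theorem~\ref{Main} the \(F_i\) will simply be the components of \(E\).
Reducible \(F_i\) are needed only in Theorem~\ref{Canonical}.

\begin{alg}\label{AlgSep}
While \(D\) has a bad pair, do the following.
\begin{enumerate}
  \item Take a bad pair \((i,j)\) of largest gap (the lexicographically first,
  if there are several), and blow up \(F_i\cap F_j\).
  \item Replace each \(F_l\) by its strict transform, keeping the coefficient
  \(a_l\). Append the exceptional divisor to the list as \(F_{m+1}\), with
  coefficient \(a_{m+1}=a_i+a_j\).
\end{enumerate}
\end{alg}

The center is a disjoint union of combinatorial centers of codimension two,
none of which is contained in a third member of the list. Hence step 2
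produces a list, and it replaces \(D\) by its pull-back.

\begin{lem}\label{Termination}
Algorithm~\ref{AlgSep} stops after finitely many blow-ups.
\end{lem}

\begin{proof}
Consider one blow-up, at a bad pair \((i,j)\) of largest gap \(g\). Afterwards
\((i,j)\) is no longer bad (\ref{Blowups}), and no pair of old indices has
become bad.

It remains to look at bad pairs involving \(m+1\). By the symmetry between
\(D\) and \(-D\) we may assume \(a_{m+1}\ge0\). Such a pair is then
\((m+1,l)\) with \(a_l<0\). The exceptional divisor maps into \(F_i\), so
\(F_i\) met \(F_l\) before the blow-up, and \((i,l)\) was bad. Therefore
\[
  a_{m+1}-a_l\;=\;a_i+a_j-a_l\;<\;a_i-a_l\;\le\;g .
\]
So no gap larger than \(g\) appears, and the number of bad pairs of gap \(g\)
drops. The lemma follows by induction on \(g\) and on this number.
\end{proof}

\section{Embedded desingularization.}\label{SecDesing}

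We now combine the two previous sections.

\begin{alg}\label{AlgMain}
For \(j=1,\ldots,r\) in turn, apply Algorithm~\ref{AlgSep} to \(\divi(f_j)\)
on the variety obtained so far. The list consists of the irreducible
components of its boundary, in any order.
\end{alg}

\begin{thm}[Embedded desingularization]\label{Main}
Let \(X\subset W\) be a toric embedding over any field. There is a finite
sequence of blow-ups
\[
  (W,E)\leftarrow(W^{(1)},E^{(1)})\leftarrow\cdots\leftarrow(W^{(N)},E^{(N)})
\]
along combinatorial centers of codimension two, whose composite
\(\Pi:W^{(N)}\to W\) is proper and birational and has the following
properties.
\begin{enumerate}
  \item[(1)] \(\Pi\) is an isomorphism over an open subset of \(W\) containing
  \(\Reg_E(X)\). In particular \(\Pi^{-1}(\Reg_E(X))\cong\Reg_E(X)\).
  \item[(2)] The strict transform \(X^{(N)}\) of \(X\) is regular and has
  normal crossings with \(E^{(N)}\).
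\end{enumerate}
\end{thm}

\begin{proof}
Run Algorithm~\ref{AlgMain}, which is finite by Lemma~\ref{Termination}. Each
center is the intersection of two boundary components, and \(\Pi\) is proper
and birational as a composite of blow-ups.

After the \(j\)-th run, \(\divi(f_j)\) has no bad pair. So \(f_j\) is
determinate everywhere, and it remains so in the later blow-ups
(\ref{RemDet}). Proposition~\ref{Criterion}, applied to
\(X^{(N)}\subset W^{(N)}\), gives (2).

Let \(U\subset W\) be the open set where \(f_1,\ldots,f_r\) are all
determinate. It contains \(\Reg_E(X)\) by Proposition~\ref{Criterion}. At
every point of every center some \(f_j\) is indeterminate, so no such point
lies over \(U\) (\ref{RemDet}). This gives (1).
\end{proof}

Algorithm~\ref{AlgMain} uses a basis of \(L\) and a numbering of the boundary
components. Both can be avoided if centers of higher codimension are allowed,
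as they are in \cite{BE}. The numbering is replaced by the order of appearance
of some preliminary exceptional divisors, a device also used in \cite{BM}. The
basis is avoided by running through all possible vectors of coefficients.

\begin{thm}[Independence of choices]\label{Canonical}
To every toric embedding one can assign, without any choice, a finite sequence
of blow-ups along disjoint unions of combinatorial centers which satisfies (1)
and (2). Every isomorphism of toric embeddings lifts to these sequences.
\end{thm}

\begin{proof}
Let \(B\) be the union of the components of \(E\) along which some element of
\(L\) has a zero or a pole. By Proposition~\ref{Criterion}(b), \(B\) does not
meet \(\Reg_E(X)\). All centers will lie over \(B\), so (1) will hold. We
carry out the following two steps, and halt as soon as (2) holds.

\emph{Step 1 (barycentric subdivision).} For \(c=n,n-1,\ldots,2\), blow up the
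union of the intersections of \(c\) components of the strict transform of
\(B\). When stage \(c\) begins, no point lies on \(c+1\) of these components.
This is clear for \(c=n\). If it holds for \(c\), then the \(c\)-fold
intersections are pairwise disjoint, and after stage \(c\) no point lies on
\(c\) of the components (\ref{Blowups}).

Call the resulting variety \(\widetilde W\). On it, let \(F_1\) be the strict
transform of \(B\) and, for \(c\ge2\), let \(F_c\) be the strict transform of
the exceptional divisor of stage \(c\). Then \(F_1,\ldots,F_n\) is a list
whose union is the preimage of \(B\). For \(a\in\mathbb{Z}^n\) set
\(D_a=\sum a_iF_i\).

\emph{Step 2.} Order \(\mathbb{Z}^n\) first by \(\max|a_i|\) and then
lexicographically, so that each vector has finitely many predecessors. For
each \(a\) in this order, apply Algorithm~\ref{AlgSep} to the pull-back of
\(D_a\), starting from the variety and the list left by the previous run. This
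pull-back is an integer combination of the members of that list, by the
formula for \(a_{m+1}\). Each run is finite by Lemma~\ref{Termination}.

We check that the process halts. Let \(V\) be a chart of \(\widetilde W\) and
let \(j\le r\). The boundary components meeting \(V\) have a common point, so
each \(F_i\) contains at most one of them. As \(\divi(f_j)\) is supported over
\(B\), it coincides on \(V\) with \(D_a\) for some \(a\). From the end of the
run for this \(a\) onwards, \(f_j\) is determinate at all points over \(V\).
There are finitely many pairs \((V,j)\), so after finitely many runs all the
\(f_j\) are determinate everywhere. Then (2) holds by
Proposition~\ref{Criterion}.

The basis \(f_1,\ldots,f_r\) and the charts were used only in this
verification. The divisor \(B\), the two steps and the halting rule are
defined by \((W,T,X)\) alone, so isomorphisms of toric embeddings carry
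centers to centers.
\end{proof}

\begin{rem}
Centers of codimension two do not suffice in Theorem~\ref{Canonical}. The
symmetries of \(\{xy=zw\}\subset\mathbb{A}^4\) permute the coordinates
transitively, so the first center of an invariant sequence must be the origin.
\end{rem}

\begin{exmp}
Let \(X=\{xy^2=z^2\}\subset\mathbb{A}^3\), in any characteristic. Here
\(r=1\), \(f_1=xy^2/z^2\) and \(\divi(f_1)=F_1+2F_2-2F_3\), where
\(F_1,F_2,F_3\) are the coordinate planes. Algorithm~\ref{AlgMain} runs as
follows.
\[
\begin{array}{l|c|c}
  \text{bad pairs} & \text{center} & \text{new coefficient}\\ \hline
  (2,3)\text{ of gap }4,\ \ (1,3)\text{ of gap }3 & F_2\cap F_3 & a_4=0\\
  (1,3)\text{ of gap }3 & F_1\cap F_3 & a_5=-1\\
  (1,5)\text{ of gap }2 & F_1\cap F_5 & a_6=0
\end{array}
\]
The final variety is covered by four affine spaces, whose boundary components
have indices \((1,2,4)\), \((1,4,6)\), \((5,4,6)\) and \((5,3,4)\). The
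exponents of \(f_1\) in these charts are \((1,2,0)\), \((1,0,0)\),
\((-1,0,0)\) and \((-1,-2,0)\). In the corresponding coordinates \(u,v,w\),
the strict transform of \(X\) is \(\{uv^2=1\}\) or \(\{u=1\}\). In both cases
it is regular and transversal to the boundary.
\end{exmp}

\end{document}
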